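\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Isospectral sets for nonlocal operators]{Isospectral sets for the regional fractional Laplacian and for mixed local-nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Kac's question negatively for the regional fractional Laplacian on bounded open sets, and also for its sum with the Neumann Laplacian. Given finitely many bounded Lipschitz sets, we enlarge each of them by disjoint balls of arbitrarily small total volume so that the resulting bounded sets have exactly the same eigenvalues, with multiplicities. The sets may lie in different dimensions and carry operators of different orders. Thus the spectrum determines neither the shape, nor the volume, nor the dimension, nor the order. For orders at most one, the same sets are isospectral for the censored stable process.
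\end{abstract}

\maketitle

\section{\bf Introduction}

This article asks how much of a set can be recovered from the eigenvalues of a nonlocal operator acting on it. Fix $d\geq1$, $s\in(0,1)$ and $a\geq 0$, and let $K(z)=c_{d,s}|z|^{-d-2s}$ be the kernel of $(-\Delta)^s$. For a bounded open set $D\subset\Rd$ put
\begin{equation}\label{E1.1}
\cE_D(u)=a\int_D|\nabla u|^2\,\D x+\frac12\int_D\int_D\bigl(u(x)-u(y)\bigr)^2K(x-y)\,\D x\,\D y .
\end{equation}
The domain of $\cE_D$ consists of all real $u\in L^2(D)$ for which the double integral is finite and, if $a>0$, $u\in H^1(D)$. This form is closed and densely defined. We denote by $A_D$ the associated non-negative self-adjoint operator, and we call $(d,s,a)$ its \emph{type}.

For $a=0$ we obtain the regional fractional Laplacian
$$
A_Du(x)={\rm p.v.}\int_D\bigl(u(x)-u(y)\bigr)K(x-y)\,\D y
$$
with its natural, or Neumann, boundary condition. On a Lipschitz set, $-A_D$ generates the reflected $2s$-stable process. The closure of the same form on $C_c^\infty(D)$ is the Dirichlet realization, which corresponds to the censored stable process; see \cite{BBC,GM}. For $a>0$ the operator is a superposition of the Neumann Laplacian and the regional fractional Laplacian.

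Since $K>0$, the kernel of $A_D$ consists of the constants, whether or not $D$ is connected. When $A_D$ has compact resolvent we list its eigenvalues, with multiplicities, as
$$0=\mu_1(D)<\mu_2(D)\leq\mu_3(D)\leq\cdots .$$

\begin{definition}
A set is \emph{regular} if it is a nonempty finite union of bounded Lipschitz domains with pairwise disjoint closures. Bounded open sets, each equipped with a type, are \emph{isospectral} if their operators have compact resolvent and $\mu_k$ takes the same value on all of them for every $k$.
\end{definition}

On a regular set $A_D$ has compact resolvent, by \cite[Theorem~7.1]{DPV}.

Kac \cite{Kac} asked whether the spectrum of the Laplacian determines a domain up to congruence. Counterexamples were found by Urakawa \cite{Ura} in dimensions $d\geq4$, and in the plane by Gordon, Webb and Wolpert \cite{GWW}, who built on the method of Sunada \cite{Sun}. These examples carry over to spectral powers of the Laplacian. Their proofs, however, use reflections and transplantation, and so depend on locality. They do not apply to a singular integral operator, through which any two parts of the set interact. Indeed, Guo and Ming \cite{GuoMing} raised the isospectral problem for the restricted fractional Laplacian and found numerically that the two classical planar drums have different eigenvalues. Even the trivial local examples, obtained by moving the components of a disconnected set, are no longer available. To our knowledge, no pair of noncongruent isospectral bounded sets has been known for the operators above.

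Our main result shows that such sets exist, and that their macroscopic shapes can be prescribed freely.

\begin{theorem}\label{T1.1}
Let $N\geq2$ and $\eta>0$. For $i=1,\dots,N$, let $(d_i,s_i,a_i)$ be a type and let $D_i\subset\RR^{d_i}$ be a regular set. Then there are bounded open sets $\Omega_i\supset D_i$ with the following properties.
\begin{itemize}
\item[(i)] $\Omega_i\setminus D_i$ is a union of at most countably many open balls, whose closures are disjoint from each other and from $\overline{D_i}$, and $|\Omega_i\setminus D_i|<\eta$.
\item[(ii)] $\Omega_1,\dots,\Omega_N$ are isospectral.
\end{itemize}
\end{theorem}

Taking for $D_i$ a ball of volume $i$ and $\eta<1$, we get the following answer to Kac's question.

\begin{corollary}\label{C1.1}
For every type $(d,s,a)$ and every $N$ there are $N$ isospectral bounded open sets in $\Rd$ with pairwise different volumes. Moreover, for any two types there is a bounded open set of the first type which is isospectral to a bounded open set of the second. In particular, the spectrum does not determine $d$, or $s$, or whether the local term is present.
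\end{corollary}

For orders $2s\leq 1$ the examples also settle the Dirichlet problem for the regional operator.

\begin{theorem}\label{T1.2}
Suppose that $a_i=0$ and $s_i\leq\frac12$ for all $i$. Then the sets in Theorem~\ref{T1.1} can be chosen so that $C_c^\infty(\Omega_i)$ is a core of $\cE_{\Omega_i}$. Hence the generators of the censored stable processes in $\Omega_1,\dots,\Omega_N$ have the same eigenvalues, with multiplicities.
\end{theorem}

The proofs are given in Section~\ref{S-iso}. They rest on the following observation. A very small ball centred at a point $x\notin\overline D$ contributes a single low eigenvalue, close to the rate
$$\kappa_D(x)=\int_DK(x-y)\,\D y$$
of jumps from $x$ into $D$. This rate can be given any positive value by the choice of $x$, while the volume of the ball and its effect on the old eigenvalues tend to zero with the radius. We use such balls to let each set acquire the eigenvalues of the others.

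The idea of creating spectrum by small resonators comes from the local theory. Hempel, Seco and Simon \cite{HSS} used rooms and passages to prescribe the essential spectrum of a Neumann Laplacian. Colin de Verdi\`ere \cite{CdV} prescribed finite parts of the spectrum, using a stability argument similar to our Lemma~\ref{L4.1}. Here the entire spectra must agree exactly, although every new ball disturbs all earlier equalities and brings infinitely many eigenvalues of its own. The main obstacle is that multiple eigenvalues cannot be copied by this device. We split them by a resonance whose effect is of larger order than the corrections needed to restore the earlier equalities. Unique continuation for $(-\Delta)^s$ shows that such a resonance can always be arranged.

We should say what is not proved. Our sets have, in general, infinitely many components, and we do not know whether there are Lipschitz or connected examples. We also do not settle the question for the restricted fractional Laplacian considered in \cite{GuoMing}. For that operator a ball with eigenvalue $\lambda$ has volume at least $c\lambda^{-d/2s}$, and the sum of these volumes over a spectrum obeying Weyl's law diverges.

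The article has three further sections. Section~\ref{S-ball} describes the effect of adding one small ball. In Section~\ref{S-split} we show how to split an eigenvalue, and in Section~\ref{S-iso} we construct the isospectral sets.

\section{Adding a small ball}\label{S-ball}

In this section and the next the type is fixed and $D$ is a regular set. For $\varphi\in L^2(D)$ and $x\notin\overline D$ we write
$$
V_D\varphi(x)=\int_D\varphi(y)K(x-y)\,\D y,\qquad \kappa_D=V_D1 .
$$
These functions are smooth outside $\overline D$. We start with two facts about them. Let $e_1$ be the first coordinate vector.

\begin{lemma}\label{L2.1}
For every $\lambda>0$ there is $x\notin\overline D$ with $\kappa_D(x)=\lambda$ and $\partial_1\kappa_D(x)<0$.
\end{lemma}

\begin{proof}
Let $z$ maximize the first coordinate on $\overline D$, and put $x_t=z+te_1$ for $t>0$. Then $\partial_1K(x_t-y)<0$ for all $y\in D$, so $\partial_1\kappa_D(x_t)<0$. Clearly $\kappa_D(x_t)\to0$ as $t\to\infty$. Since $D$ is Lipschitz, for small $t$ we have
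$$\kappa_D(x_t)\geq c_{d,s}(2t)^{-d-2s}\,|D\cap B(z,t)|\geq c\,t^{-2s}.$$
The intermediate value theorem gives the result.
\end{proof}

We shall use the following theorem of Ghosh, Salo and Uhlmann \cite[Theorem~1.2]{GSU}: if $h\in H^{-r}(\Rd)$ for some $r$, and both $h$ and $(-\Delta)^sh$ vanish on a nonempty open set, then $h=0$.

\begin{lemma}\label{L2.2}
Let $\varphi\in L^2(D)$ be non-constant and let $\lambda\in\RR$. Let $U$ be a nonempty open set, disjoint from $\overline D$, on which $\kappa_D\neq\lambda$. Then the gradient of $\omega=V_D\varphi/(\kappa_D-\lambda)$ does not vanish identically on $U$.
\end{lemma}

\begin{proof}
Otherwise $\omega$ equals a constant $c$ on some ball $U'\subset U$. Let $h=\varphi-c$ in $D$ and $h=0$ elsewhere. On $U'$ we have $h=0$ and
$$(-\Delta)^sh=-V_D\varphi+c\,\kappa_D=c\lambda .$$
Thus $\partial_jh\in H^{-1}(\Rd)$ and $(-\Delta)^s\partial_jh$ both vanish on $U'$, and so $\partial_jh=0$ for every $j$. As $h$ has compact support, $h=0$. This contradicts the assumption on $\varphi$.
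\end{proof}

We need to allow the components of $D$ to move. For $p$ near $0$ in $\RR^k$, let $D(p)$ be obtained by translating each component of $D$ by a vector which depends linearly on $p$. These translations identify $L^2(D(p))$ with $L^2(D)$. Only the interactions between different components depend on $p$, and they have smooth bounded kernels. Therefore
\begin{equation}\label{E2.1}
A_{D(p)}=A_D+T(p),\qquad \norm{T(p)}\leq C|p|,
\end{equation}
where $T(p)$ is bounded, self-adjoint and smooth in $p$ in the operator norm. In particular, a simple eigenvalue of $A_D$ continues to a smooth function of $p$; see \cite{Kato}.

Let $x(p)$ be an affine function of $p$, possibly constant, with $x(0)\notin\overline D$. For small $\rho>0$ put
$$
B=B(x(p),\rho),\qquad \eps=|B|,\qquad D_\rho(p)=D(p)\cup B .
$$
We identify the spaces $L^2(B)$ for different $p$ by translation. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\rho\to0$, uniformly for $p$ in a small neighbourhood of $0$. Note that $\eps=O(\rho)$.

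Expanding the square in \eqref{E1.1}, we obtain on $L^2(D)\oplus L^2(B)$
\begin{equation}\label{E2.2}
A_{D_\rho(p)}=
\begin{pmatrix}
A_{D(p)}+\kappa_B&-V_B\\[1mm]
-V_{D(p)}&A_B+\kappa_{D(p)}
\end{pmatrix}.
\end{equation}
Write $\kappa(p)=\kappa_{D(p)}(x(p))$. The distance from $B$ to $D(p)$ is bounded below. Hence the entries of \eqref{E2.2}, viewed as operators between the indicated spaces, satisfy
\begin{equation}\label{E2.3}
\norm{\kappa_B}=O(\eps),\qquad
\norm{V_B}=\norm{V_{D(p)}}=O(\sqrt\eps),\qquad
\norm{\kappa_{D(p)}-\kappa(p)}=O(\rho).
\end{equation}
Their first derivatives in $p$ obey the same bounds. If $u$ has mean zero on $B$, then
$$
\cE_B(u)\geq\frac{c_{d,s}}{2}(2\rho)^{-d-2s}\int_B\int_B(u(y)-u(z))^2\,\D y\,\D z=c_{d,s}(2\rho)^{-d-2s}\eps\,\norm u^2 .
$$
Thus
\begin{equation}\label{E2.4}
\mu_1(B)=0,\qquad \mu_2(B)\geq c\,\rho^{-2s}.
\end{equation}
Let $\Sigma(p)$ be the non-decreasing list formed by the eigenvalues of $A_{D(p)}$ and one extra entry $\kappa(p)$.

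\begin{lemma}\label{L2.3}
The following hold as $\rho\to0$.
\begin{itemize}
\item[(i)] For each $j$, $\mu_j(D_\rho(p))$ converges to the $j$-th entry of $\Sigma(p)$, uniformly for $p$ near $0$.
\item[(ii)] If the $j$-th entry occurs only once in $\Sigma(0)$, the convergence is in $C^1$ on a neighbourhood of $0$.
\item[(iii)] Let $\lambda\neq\kappa(0)$ be an eigenvalue of $A_D$, with eigenprojection $\Pi$. Suppose that $p=O(\eps)$. Let $u=(u_D,u_B)$ be a normalized eigenfunction of $A_{D_\rho(p)}$ with eigenvalue $\lambda'=\lambda+o(1)$. Then
$$
\lambda'-\lambda=O(\eps),\qquad \norm{u_B}=O(\sqrt\eps),\qquad \norm{u_D-\Pi u_D}=O(\eps).
$$
Moreover, the operator $A_B+\kappa_{D(p)}-\lambda'$ on $L^2(B)$ has an inverse of norm $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H(p)=A_{D(p)}\oplus(A_B+\kappa(p))$ and $W(p)=A_{D_\rho(p)}-H(p)$. By \eqref{E2.3}, the norms of $W(p)$ and of its first derivatives are $O(\rho+\sqrt\eps)$. By \eqref{E2.4}, the eigenvalues of $H(p)$ are the entries of $\Sigma(p)$ together with numbers not less than $c\rho^{-2s}$. The min-max principle gives (i).

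In case (ii), the $j$-th eigenvalue of $H(p)$ is simple and isolated, uniformly for small $\rho$ and $p$. So the $j$-th eigenvalue of $H(p)+W(p)$ is simple and smooth in $p$. Comparing the Riesz projections, we can choose normalized eigenvectors $v$ of $H(p)$ and $v'$ of $H(p)+W(p)$ with $\norm{v'-v}=o(1)$. The derivatives of the two eigenvalues with respect to $p_l$ are
$$\langle\partial_lH\,v,v\rangle\qquad\text{and}\qquad\langle(\partial_lH+\partial_lW)v',v'\rangle .$$
Since $\partial_lH=\partial_lT\oplus\partial_l\kappa$ is uniformly bounded, they differ by $o(1)$. This proves (ii).

We turn to (iii). By \eqref{E2.3} and \eqref{E2.4}, the lowest eigenvalue of $A_B+\kappa_{D(p)}-\lambda'$ tends to $\kappa(0)-\lambda\neq0$, and the other eigenvalues tend to infinity. This gives the bound on the inverse. The second row of \eqref{E2.2} reads
\begin{equation}\label{E2.5}
(A_B+\kappa_{D(p)}-\lambda')u_B=V_{D(p)}u_D ,
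\end{equation}
so $\norm{u_B}=O(\sqrt\eps)$. The first row, together with \eqref{E2.1} and \eqref{E2.3}, then gives
\begin{equation}\label{E2.6}
(A_D-\lambda)u_D=(\lambda'-\lambda)u_D+O(\eps)\quad\text{in }L^2(D).
\end{equation}
Hence $\norm{u_D-\Pi u_D}\leq C(|\lambda'-\lambda|+\eps)$, and in particular $\norm{\Pi u_D}\to1$. Taking the scalar product of \eqref{E2.6} with $\Pi u_D$ we find $\lambda'-\lambda=O(\eps)$. The remaining estimate follows.
\end{proof}

\section{Splitting an eigenvalue}\label{S-split}

Here we show that a suitably placed ball of volume $\eps$ moves an eigenvalue by much more than $\eps$ (Lemma~\ref{L3.2}). We then show that a suitable position becomes available after adding one auxiliary ball (Lemma~\ref{L3.3}). Throughout the section the added ball does not move with $p$. We first record a standard perturbation estimate.

\begin{lemma}\label{L3.1}
Let $H=H_\rho$ be self-adjoint and bounded below, with compact resolvent. Let $S=S_\rho$ be a finite-dimensional invariant subspace on which $H=\lambda+o(1)$ in norm. Suppose that the spectrum of $H$ on $S^\perp$ is at distance at least $\gamma>0$ from $\lambda$, with $\gamma$ independent of $\rho$. Let $W=W_\rho$ be self-adjoint with $\norm W=o(1)$. Then, for small $\rho$, the operator $H+W$ has exactly $\dim S$ eigenvalues within distance $\gamma/4$ of $\lambda$. Taken in order, they differ by at most $2\norm W^2/\gamma$ from the eigenvalues of the compression of $H+W$ to $S$.
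\end{lemma}

\begin{proof}
Let $H_1$ and $H_2$ be the compressions of $H+W$ to $S$ and $S^\perp$, and put $\tau=2\norm W^2/\gamma$. For $f\in S$ and $g\in S^\perp$ we have $2|\langle Wf,g\rangle|\leq\tau\norm f^2+\frac\gamma2\norm g^2$. Therefore
$$
(H_1-\tau)\oplus(H_2-\tfrac\gamma2)\ \leq\ H+W\ \leq\ (H_1+\tau)\oplus(H_2+\tfrac\gamma2).
$$
For small $\rho$, the spectra of $H_2\pm\frac\gamma2$ are at distance more than $\gamma/4$ from $\lambda$. Both operators have as many eigenvalues below $\lambda$ as the restriction of $H$ to $S^\perp$. The eigenvalues of $H_1\pm\tau$ tend to $\lambda$. The assertion now follows from the min-max principle.
\end{proof}

\begin{lemma}\label{L3.2}
Let $\lambda$ be an eigenvalue of $A_D$ of multiplicity $m\geq1$. Let $x\notin\overline D$ satisfy $\kappa_D(x)=\lambda$, and suppose that $V_D\varphi(x)\neq0$ for some eigenfunction $\varphi$ belonging to $\lambda$. Let $p=O(\eps)$, and let $\lambda_0'\leq\dots\leq\lambda_m'$ be the eigenvalues of $D(p)\cup B(x,\rho)$ which tend to $\lambda$. Then
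$$
\frac{\lambda-\lambda'_0}{\eps}\to+\infty,\qquad
\frac{\lambda'_m-\lambda}{\eps}\to+\infty,\qquad
\lambda_j'=\lambda+O(\eps)\quad\text{for }0<j<m .
$$
\end{lemma}

\begin{proof}
Put $H=A_D\oplus(A_B+\kappa_D)$, where $\kappa_D$ acts by multiplication on $B$. By \eqref{E2.3} and \eqref{E2.4}, the lowest eigenvalue of $A_B+\kappa_D$ is $\lambda+\theta$ with $\theta=O(\rho)$, and its other eigenvalues tend to infinity. The normalized ground state $\chi$ can be chosen so that $\norm{\chi-\eps^{-1/2}}_{L^2(B)}=O(\rho)$.

Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of $\ker(A_D-\lambda)$, and let $S$ be the span of these functions and $\chi$. Let $W$ be the difference between the operator \eqref{E2.2} and $H$. Since $p=O(\eps)$, the diagonal blocks of $W$ are $O(\eps)$ and its off-diagonal blocks are $O(\sqrt\eps)$. Furthermore
$$
\langle V_{D(p)}\varphi_j,\chi\rangle=\sqrt\eps\,b_j,\qquad b_j=V_D\varphi_j(x)+O(\rho).
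$$
By assumption, the vector $b=(b_1,\dots,b_m)$ has a nonzero limit. By Lemma~\ref{L3.1}, the numbers $\lambda_j'-\lambda$ differ by $O(\eps)$ from the eigenvalues of the matrix
$$
\begin{pmatrix}0&-\sqrt\eps\,b\\-\sqrt\eps\,b^{\mathsf T}&\theta\end{pmatrix}.
$$
These eigenvalues are $0$, with multiplicity $m-1$, and the roots $t_-<0<t_+$ of $t^2-\theta t-\eps|b|^2$. Both roots tend to $0$, and $|t_-t_+|=\eps|b|^2$. Hence $|t_\pm|/\eps=|b|^2/|t_\mp|\to\infty$.
\end{proof}

It could happen that $V_D\varphi$ vanishes on the whole level set $\{\kappa_D=\lambda\}$. An auxiliary ball creates a new piece of this level set around itself, and there we can find a good point.

\begin{lemma}\label{L3.3}
Let $\lambda$ be an eigenvalue of $A_D$ of multiplicity $m$, with an eigenfunction $\varphi$. Put $\omega=V_D\varphi/(\kappa_D-\lambda)$, and let $y\notin\overline D$ satisfy
$$\kappa_D(y)<\lambda,\qquad\nabla\omega(y)\neq0 .$$
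Let $p=O(\eps)$ and $D'=D(p)\cup B(y,\rho)$. Then the following holds for all small $\rho$. If the $m$ eigenvalues of $A_{D'}$ close to $\lambda$ are all equal to one number $\lambda'$, then there are a point $x\notin\overline{D'}$ and an eigenfunction $u$ belonging to $\lambda'$ such that
$$\kappa_{D'}(x)=\lambda',\qquad V_{D'}u(x)\neq0 .$$
\end{lemma}

\begin{proof}
Write $B=B(y,\rho)$. By Lemma~\ref{L2.3}(iii), $\lambda'=\lambda+O(\eps)$, and $\norm{\Pi u_D}\geq\frac12\norm u$ for all $u\in\ker(A_{D'}-\lambda')$. This space has dimension $m$, so it contains a function $u$ with $\Pi u_D=\varphi$. By the same lemma, $u_D=\varphi+O(\eps)$ in $L^2(D)$.

Fix $r_0>0$ such that $\overline{B(y,r_0)}$ is disjoint from $\overline D$ and $\kappa_D<\lambda$ on this closed ball. Uniformly on it, we have
\begin{equation}\label{E3.1}
V_{D(p)}u_D=(\kappa_D-\lambda)\,\omega+O(\eps),\qquad\kappa_{D(p)}=\kappa_D+O(\eps).
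\end{equation}

We first show that $u_B$ is nearly constant. Let $h=u_B-\omega(y)$. Since $A_B$ annihilates constants, \eqref{E2.5} and \eqref{E3.1} give
$$
(A_B+\kappa_{D(p)}-\lambda')h=V_{D(p)}u_D-(\kappa_{D(p)}-\lambda')\,\omega(y)=O(\rho)
$$
uniformly on $B$. By the last assertion of Lemma~\ref{L2.3}(iii), $\norm h_{L^2(B)}=O(\rho\sqrt\eps)$. Hence
\begin{equation}\label{E3.2}
\int_B|h|\,\D z=O(\rho\,\eps).
\end{equation}

Next we choose $x$. Let $e=\nabla\omega(y)/|\nabla\omega(y)|$ and consider the points $x=y+re$ with $2\rho\leq r\leq r_0$. For these points $\kappa_B(x)$ is comparable to $\eps r^{-d-2s}$. So $\kappa_{D'}(x)=\kappa_{D(p)}(x)+\kappa_B(x)$ tends to infinity for $r=2\rho$, while it is less than $\lambda'$ for $r=r_0$ and small $\rho$. Choose $r$ with $\kappa_{D'}(x)=\lambda'$. Then
\begin{equation}\label{E3.3}
\kappa_B(x)=\lambda-\kappa_D(x)+O(\eps),
\end{equation}
which lies between two positive constants. Consequently $r$ is comparable to $\rho^{d/(d+2s)}$. In particular $r\to0$ and $\rho=o(r)$, and $K(x-z)=O(1/\eps)$ for $z\in B$.

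Combining \eqref{E3.1}, \eqref{E3.2} and \eqref{E3.3}, we obtain
\begin{align*}
V_{D'}u(x)&=V_{D(p)}u_D(x)+\omega(y)\,\kappa_B(x)+\int_Bh(z)K(x-z)\,\D z\\
&=(\kappa_D(x)-\lambda)\bigl(\omega(x)-\omega(y)\bigr)+O(\rho)\\
&=(\kappa_D(y)-\lambda)\,|\nabla\omega(y)|\,r+o(r).
\end{align*}
This is nonzero for small $\rho$.
\end{proof}

\section{Construction of isospectral sets}\label{S-iso}

We now fix the $N$ types of Theorem~\ref{T1.1}. The $i$-th set of any $N$-tuple is always equipped with the $i$-th type. The construction keeps track of finitely many common eigenvalues, together with enough free parameters to restore their equality after a small perturbation.

\begin{definition}
A \emph{tuned system} consists of regular sets $G_1,\dots,G_N$, a finite set $M\subset(0,\infty)$, and a choice of $k=(N-1)\,\#M$ balls among the components of the $G_i$, called \emph{movable}. For small $p\in\RR^k$, let $G_i(p)$ be obtained by translating the $l$-th movable ball by $p_le_1$, for every $l$. We require two conditions.
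\begin{itemize}
\item[(a)] Each $\lambda\in M$ is a simple eigenvalue of every $G_i$. We denote by $\lambda_i(p)$ its continuation to $G_i(p)$.
\item[(b)] The map $F(p)=\bigl(\lambda_i(p)-\lambda_1(p)\bigr)_{\lambda\in M,\ 2\leq i\leq N}$ has an invertible derivative at $p=0$.
\end{itemize}
The case $M=\emptyset$ is allowed. The system is \emph{complete up to} $\Lambda$ if, for each $i$, the number $\Lambda$ is not an eigenvalue of $G_i$ and $M$ is exactly the set of eigenvalues of $G_i$ in $(0,\Lambda)$.
\end{definition}

\begin{lemma}\label{L4.1}
Consider a tuned system. The following hold for all small $\rho$.
\begin{itemize}
\item[(i)] Let $x\notin\overline{G_i}$ and $\kappa_{G_i}(x)\notin M$. Put $\eps=|B(x,\rho)|$. There is $p=O(\eps)$ such that $G_i(p)\cup B(x,\rho)$ and the sets $G_j(p)$, $j\neq i$, form a tuned system. Its set of common eigenvalues tends to $M$ as $\rho\to0$.
\item[(ii)] Let $\lambda>0$ be a simple eigenvalue of $G_i$ which is not an eigenvalue of any $G_j$, $j\neq i$. Then a tuned system is obtained by translating the movable balls by $o(1)$ and adding one ball of radius $\rho$ to each $G_j$, $j\neq i$. Its set of common eigenvalues tends to $M\cup\{\lambda\}$. The centre of the ball added to $G_j$ tends to a point $x_j\notin\overline{G_j}$ with $\kappa_{G_j}(x_j)=\lambda$.
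\end{itemize}
\end{lemma}

\begin{proof}
Suppose that maps $F_\rho$ converge in $C^1$ near $0$ to a map $F$, with $F(0)=0$ and $F'(0)$ invertible. For small $\rho$, the map $p\mapsto p-F'(0)^{-1}F_\rho(p)$ is a contraction of a small closed ball. Hence $F_\rho$ has a zero $p_\rho$ with $|p_\rho|\leq C|F_\rho(0)|$, and $F_\rho'(p_\rho)$ is invertible.

For (i), let $F_\rho$ be the map in condition (b), computed after $B(x,\rho)$ has been added to $G_i$. By Lemma~\ref{L2.3}(ii), $F_\rho\to F$ in $C^1$ near $0$. By Lemma~\ref{L2.3}(iii), $F_\rho(0)=O(\eps)$. The preceding observation gives the result.

For (ii), use Lemma~\ref{L2.1} to choose, for each $j\neq i$, a point $x_j$ with $\kappa_{G_j}(x_j)=\lambda$ and $\partial_1\kappa_{G_j}(x_j)<0$. Add the ball $B(x_j+q_je_1,\rho)$ to $G_j(p)$ and declare it movable. Since $\lambda$ is not an eigenvalue of $G_j$, the enlarged set has a simple eigenvalue near $\lambda$. By Lemma~\ref{L2.3}(ii), this eigenvalue converges in $C^1$ to $\kappa_{G_j(p)}(x_j+q_je_1)$. Let $\lambda(p)$ be the continuation of $\lambda$ to $G_i(p)$. The differences which have to vanish then converge in $C^1$ to the map
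$$
(p,q)\longmapsto\Bigl(F(p),\ \bigl(\kappa_{G_j(p)}(x_j+q_je_1)-\lambda(p)\bigr)_{j\neq i}\Bigr).
$$
This map vanishes at the origin. Its derivative there is block triangular, with the invertible diagonal blocks $F'(0)$ and ${\rm diag}\,(\partial_1\kappa_{G_j}(x_j))$. We conclude as before. Taking the new differences relative to $G_1$ instead of $G_i$ is an invertible linear change, so condition (b) holds.
\end{proof}

We call one application of Lemma~\ref{L4.1} a \emph{step}. By Lemma~\ref{L2.3}(i) and \eqref{E2.1}, a step changes the eigenvalues in any fixed bounded range by $o(1)$. In addition, it creates one eigenvalue for each new ball, near the value of $\kappa$ at its centre.

\begin{lemma}\label{L4.2}
Let a tuned system be complete up to $\Lambda>0$, and let $\Lambda'>\Lambda$ not be an eigenvalue of any $G_i$. Then finitely many steps lead to a tuned system which is complete up to $\Lambda'$. At each step, once the earlier steps have been fixed, every sufficiently small radius may be used. As this radius tends to $0$, the centre of a ball added to a set $G$ tends to a point outside $\overline G$ where $\kappa_G>\Lambda$.
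\end{lemma}

\begin{proof}
We always take the radius so small that no eigenvalue crosses $\Lambda$ or $\Lambda'$, and that different values among the eigenvalues below $\Lambda'$ of the $N$ sets remain different. Let $n_1$ be the total number of eigenvalues of the $N$ sets in $(\Lambda,\Lambda')$, counted with multiplicities. Let $n_2$ be the number of different values among them.

We claim that if $n_1>n_2$, then $n_1-n_2$ can be decreased in at most two steps. Choose a value $\lambda\in(\Lambda,\Lambda')$ which is counted at least twice. Let $G$ be one of the sets having $\lambda$ as an eigenvalue, and let $\varphi$ be an eigenfunction. Since $\lambda>0$, $\varphi$ is not constant. Let $U$ be the set of $y\notin\overline G$ such that $\kappa_G(y)$ lies in $(\Lambda,\lambda)$ and is not an eigenvalue of any of the $N$ sets. This set is open, and it is nonempty by Lemma~\ref{L2.1}. By Lemma~\ref{L2.2} it contains a point $y$ satisfying the hypotheses of Lemma~\ref{L3.3}.

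Apply Lemma~\ref{L4.1}(i) at $y$. Then $n_1$ increases by one, and $n_2$ increases by at least one. If $n_2$ increases by two or more, the claim holds. Otherwise, all the eigenvalues which came from $\lambda$ are still equal to a single number $\lambda'$. In that case Lemma~\ref{L3.3} provides a point $x$ satisfying the hypotheses of Lemma~\ref{L3.2} for the enlarged set $G'$ and its eigenvalue $\lambda'$.

Now apply Lemma~\ref{L4.1}(i) at $x$, and let $\eps$ be the volume of this second ball. The movable balls are displaced by $O(\eps)$. So by Lemma~\ref{L3.2} there is an eigenvalue on each side of $\lambda'$ whose distance from $\lambda'$ is $o(1)$ but of larger order than $\eps$. There is also an eigenvalue of the form $\lambda'+O(\eps)$. Indeed, $\lambda'$ was counted at least twice. If it was a multiple eigenvalue of $G'$, this follows from Lemma~\ref{L3.2}. If it was an eigenvalue of another set, it follows from \eqref{E2.1}. Thus the value $\lambda'$ is replaced by at least three different values. So $n_2$ increases by at least two while $n_1$ increases by one, and the claim is proved.

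After finitely many steps we therefore have $n_1=n_2$. Every value in $(\Lambda,\Lambda')$ that occurs is then a simple eigenvalue of exactly one set. Apply Lemma~\ref{L4.1}(ii) to these finitely many values in turn. Each application makes one of them a common simple eigenvalue and, for a small radius, preserves the stated property of the remaining ones. The final system is complete up to $\Lambda'$. All points at which balls were added have $\kappa\in(\Lambda,\Lambda')$.
\end{proof}

It remains to iterate Lemma~\ref{L4.2} and pass to the limit.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Choose $0<\Lambda_0<\min_i\mu_2(D_i)$. The sets $D_i$ with $M=\emptyset$ form a tuned system which is complete up to $\Lambda_0$. Choose $R$ so that, for every $i$,
$$\overline{D_i}\subset B(0,R),\qquad \sup_{|x|\geq R}\kappa_{D_i}(x)<\Lambda_0 .$$
At stage $\ell=1,2,\dots$ we choose $\Lambda_\ell>\Lambda_{\ell-1}+1$ which is not an eigenvalue of the current sets, and we use Lemma~\ref{L4.2} to pass from $\Lambda_{\ell-1}$ to $\Lambda_\ell$. Number all steps consecutively, and let $G_i^n$ be the $i$-th set after step $n$. There are infinitely many steps, because a regular set has infinitely many eigenvalues and each step adds at most one element to $M$.

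\smallskip
\noindent\emph{Choice of the radii.} Fix $i$. Let $C_0=D_i$, and let $C_1,C_2,\dots$ be the balls added to it, in order of creation. Each step adds at most one of them. For given positions of the balls put $U_j=C_0\cup\dots\cup C_{j-1}$, and let $W_j$ be the bounded self-adjoint operator with quadratic form
$$
\langle W_ju,u\rangle=\int_{U_j}\kappa_{C_j}u^2\,\D y-2\int_{U_j}\int_{C_j}u(y)u(z)K(y-z)\,\D z\,\D y .
$$
The interaction between $C_j$ and the earlier components is then
\begin{equation}\label{E4.1}
\int_{U_j}\int_{C_j}\bigl(u(y)-u(z)\bigr)^2K(y-z)\,\D z\,\D y=\int_{C_j}\kappa_{U_j}u^2\,\D z+\langle W_ju,u\rangle .
\end{equation}
If $C_j$ is created at step $n$, belonging to stage $\ell$, we take its radius so small that
\begin{equation}\label{E4.2}
\overline{C_j}\subset B(0,R)\setminus\overline{U_j},\qquad |C_j|<2^{-n}\eta,\qquad
\min_{\overline{C_j}}\kappa_{U_j}>\Lambda_{\ell-1},\qquad\norm{W_j}<2^{-n}.
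\end{equation}
At every step we also require, for all $i$,
\begin{equation}\label{E4.3}
\sup_{|x|\geq R}\kappa_{G_i^n}(x)<\Lambda_0 .
\end{equation}
These requirements can be met. Indeed, the limiting position of a new centre has $\kappa>\Lambda_{\ell-1}\geq\Lambda_0$, so it lies in $B(0,R)$ by \eqref{E4.3} for the previous step. The other conditions hold for a small radius by continuity and \eqref{E2.3}.

After step $n$ choose $\delta_n>0$, with $\delta_n\leq\delta_{n-1}/2$ if $n>1$, having the following property. If each ball present after step $n$ is translated by at most $2\delta_n$, then the conditions \eqref{E4.2} for all these balls remain true, and each operator $A_{G_i^n}$ changes by at most $2^{-n}$ in norm. This is possible because there are finitely many strict conditions, each depending continuously on the positions. We take the radius at step $n+1$ so small that the existing balls move by at most $\delta_n$.

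Every ball now converges to a final position, at distance at most $2\delta_n$ from its position after step $n$. In the final positions, \eqref{E4.2} holds for all balls. From now on $C_j$, $U_j$ and $W_j$ refer to these positions, and we set $\Omega_i=\bigcup_{j\geq0}C_j$. This open set is contained in $B(0,R)$ and has property (i).

\smallskip
\noindent\emph{Compactness of the resolvent.} By \eqref{E4.2}, the series $\sum_jW_j$ converges in norm on $L^2(\Omega_i)=\bigoplus_jL^2(C_j)$. Summing \eqref{E4.1}, we obtain
\begin{equation}\label{E4.4}
\cE_{\Omega_i}(u)=\cE_{C_0}(u)+\sum_{j\geq1}\Bigl(\cE_{C_j}(u)+\int_{C_j}\kappa_{U_j}u^2\,\D z\Bigr)+\sum_{j\geq1}\langle W_ju,u\rangle
\end{equation}
for all $u\in L^2(\Omega_i)$, where the forms are set equal to $+\infty$ outside their domains. Hence
$$
A_{\Omega_i}=A_{C_0}\oplus\bigoplus_{j\geq1}\bigl(A_{C_j}+\kappa_{U_j}\bigr)+\sum_{j\geq1}W_j .
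$$
Each summand of the direct sum has compact resolvent. A summand created at stage $\ell$ is bounded below by $\Lambda_{\ell-1}$. Each stage creates finitely many summands, and $\Lambda_\ell\to\infty$. So the direct sum has compact resolvent, and so does its bounded perturbation $A_{\Omega_i}$.

\smallskip
\noindent\emph{Equality of the spectra.} Let $n=n(\ell)$ be the number of steps in the first $\ell$ stages. For large $\ell$ we have $n\geq1$, and we put
$$
H_i^\ell=A_{G_i^n}\oplus\bigoplus_{C_j\text{ created after step }n}\bigl(A_{C_j}+\kappa_{U_j}\bigr).
$$
We regard $H_i^\ell$ as an operator on $L^2(\Omega_i)$ by translating the components of $G_i^n$ to their final positions. By the choice of $\delta_n$ and by \eqref{E4.2},
$$
\norm{A_{\Omega_i}-H_i^\ell}\leq2^{-n}+\sum_{m>n}2^{-m}=2^{1-n}.
$$
The summands created after step $n$ are bounded below by $\Lambda_\ell$. Hence the eigenvalues of $H_i^\ell$ below $\Lambda_\ell$ are those of $G_i^n$. These do not depend on $i$, because the system after step $n$ is complete up to $\Lambda_\ell$ and $0$ is a simple eigenvalue of every set. The min-max principle now gives, for all $k$, $i$ and $i'$,
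$$
\bigl|\min\{\mu_k(\Omega_i),\Lambda_\ell\}-\min\{\mu_k(\Omega_{i'}),\Lambda_\ell\}\bigr|\leq2^{2-n(\ell)} .
$$
As $\ell\to\infty$, both $\Lambda_\ell$ and $n(\ell)$ tend to infinity. Therefore $\mu_k(\Omega_i)=\mu_k(\Omega_{i'})$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Take the sets constructed above. Since $\sum_jW_j$ is bounded, \eqref{E4.4} shows that the form norm of $\cE_{\Omega_i}$ is equivalent to that of the direct sum. Hence the functions in the form domain which vanish outside finitely many $C_j$ are dense in it. On each $C_j$ the potential $\kappa_{U_j}$ is bounded, so the form norm there is equivalent to the norm of $H^{s_i}(C_j)$. For a bounded Lipschitz domain $C$ and $s\leq\frac12$, the space $C_c^\infty(C)$ is dense in $H^s(C)$ by \cite[Theorem~1.4.2.4]{Gri}. It follows that $C_c^\infty(\Omega_i)$ is a core of $\cE_{\Omega_i}$. The Dirichlet realization therefore coincides with $A_{\Omega_i}$, and the assertion follows from Theorem~\ref{T1.1}.
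\end{proof}

\end{document}
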